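\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\hyp}{\mathbb{H}^2_{\mathbb{C}}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[A Pigeonhole Proof of the Tube Theorem]{A Pigeonhole Proof of the Tube Theorem for Complex Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{collar lemma, complex geodesic surface, complex hyperbolic manifold, pigeonhole principle}
\subjclass[2020]{Primary 53C55, 22E40; Secondary 30F40}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Basmajian and Kim that an embedded complex geodesic surface in a complex hyperbolic $2$-manifold has a tube whose width is controlled by the Euler characteristic $\chi$ of the surface. The proof combines one inequality for polar vectors with the pigeonhole principle. It gives the width $\frac{1}{8|\chi|}$, which is larger than the original one, and the same estimate shows that disjoint surfaces have disjoint tubes.
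\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

By the collar lemma, the length of a simple closed geodesic on a hyperbolic surface determines a width for an embedded annulus around it \cite{Buser, Keen}. Basmajian \cite{Bas} extended this to totally geodesic hypersurfaces in real hyperbolic manifolds, with volume in the role of length. In real codimension two such statements are false in general. Basmajian and Kim \cite{BK} discovered that complex geodesic surfaces in complex hyperbolic $2$-manifolds are an exception. In this note we reprove their theorem by a counting argument.

Let $X=\hyp/\Gamma$, where $\Gamma<{\rm PU}(2,1)$ is discrete and torsion-free and the holomorphic sectional curvature is $-1$. The volume of $X$ may be infinite. A {\it complex geodesic surface} in $X$ is a quotient $S=L/\Gamma_L$, where $L$ is a complex line and $\Gamma_L$ is its stabilizer in $\Gamma$. The lines $\gamma L$, $\gamma\in\Gamma$, are the {\it lifts} of $S$. We write $S\hookrightarrow X$ when $S$ has finite area and its distinct lifts meet neither in $\hyp$ nor at infinity. Likewise, two surfaces are {\it disjoint and not asymptotic} if no lift of one meets a lift of the other, in $\hyp$ or at infinity.

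\medskip\noindent\textbf{Theorem A.} [Theorems \ref{thm:tube} and \ref{thm:two}]
\textit{A surface $S\hookrightarrow X$ of Euler characteristic $\chi$ has a tubular neighborhood of width
\[
\frac{1}{8|\chi|}.
\]
If $S_1,S_2\hookrightarrow X$ are disjoint and not asymptotic, with Euler characteristics $\chi_1,\chi_2$, then the distance between them is at least $1/\bigl(4\sqrt{|\chi_1\chi_2|}\bigr)$. In particular, their tubular neighborhoods of width $1/\bigl(8\max\{|\chi_1|,|\chi_2|\}\bigr)$ are disjoint.}

\medskip\noindent\textbf{Remark.}
This contains \cite[Theorem A]{BK}, in which the two widths are
\[
\frac14\log\left(\frac{1}{\pi|\chi|}+1\right)
\qquad\text{and}\qquad
\frac18\log\left(\frac{1}{\pi\max\{|\chi_1|,|\chi_2|\}}+1\right).
\]
Since $\log(t+1)<t$ for $t>0$, the widths in Theorem A exceed these by factors of at least $\pi/2$ and $\pi$. The conditions at infinity are necessary, and they are also imposed in \cite{BK}: for one surface as a standing assumption, and for two through the hypothesis of \cite[Theorem 6.3]{BK} that their distance is positive.

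\subsection{A little history}
The proof in \cite{Bas} projects one lift of a hypersurface onto another and uses the resulting disc to bound the volume of the hypersurface from below. A version for pinched negative curvature is in \cite{BBHM}. For complex lines the translates of the projected disc can overlap. Basmajian and Kim therefore estimate the holonomy of the elements responsible for the overlaps, build a four-dimensional wedge over the disc, and compare its volume with that of a tube. A second case analysis treats two surfaces. Theirs is the only earlier proof that we know of.

We take two ideas from \cite{BK}. One is to move a lift by the stabilizer of a nearby lift $L$. The other is to use polar vectors to relate the distance between the translates to an angle around $L$. None of the lemmas proved there is used, and we need no holonomy, wedges or tube volumes. Our counting step is Blichfeldt's principle \cite{Bli}. Pigeonholing rotation angles is familiar from the construction of tubes about short geodesics \cite{Mey, MP}, and reaching a contradiction by squaring a small quantity is in the spirit of J{\o}rgensen's inequality \cite{Jor}.

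\subsection{Outline of proof}
Suppose that a complex line $M$ lies at a small distance $d$ from a lift $L$ of $S$. Seen from a point $o\in L$, each $\Gamma_L$-translate of $M$ has a direction, which is an angle around $L$. Consider the translates whose common perpendiculars with $L$ start in a disc about $o$ of area roughly $d^{-2}$. The distance between two of them is at most about twice the difference of their directions (Lemma \ref{lem:direction}). For a suitable $o$ their number is at least of order $1/(|\chi|d^2)$, so two of them have close directions and are within $\frac72|\chi|d^2$ of each other (Proposition \ref{prop:squaring}). If $d<\frac{1}{4|\chi|}$, this is less than $d$. Hence $L$ and $M$ cannot be a closest pair of lifts of $S$.

\subsection{Section plan and notation}
Section \ref{sec:prelim} lists the standard facts that we use. Section \ref{sec:direction} contains the main estimate, and Sections \ref{sec:tube} and \ref{sec:two} deduce the two parts of Theorem A from it. Distance in $\hyp$ is written $\rho$, and vectors are set in bold.

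\section{Complex hyperbolic geometry preliminaries}\label{sec:prelim}

\subsection{Complex lines}
The facts in this subsection can be found in \cite[Chapter 3]{Gol}. Give $\C^3$ the Hermitian form $\langle\pp,\qq\rangle=p_1\overline{q_1}+p_2\overline{q_2}-p_3\overline{q_3}$. Points of $\hyp$ are represented by vectors with $\langle\pp,\pp\rangle=-1$, taken up to unit scalars, and
\begin{equation}\label{eq:points}
\cosh\frac{\rho(p,q)}{2}=|\langle\pp,\qq\rangle|.
\end{equation}
A {\it complex line} $M$ consists of the points orthogonal to a vector $\mm$ with $\langle\mm,\mm\rangle=1$, called a {\it unit polar vector} of $M$. For two complex lines,
\begin{equation}\label{eq:lines}
\cosh\frac{\rho(M,M')}{2}=\max\bigl\{1,\,|\langle\mm,\mm'\rangle|\bigr\},
\end{equation}
and the distance is zero exactly when the lines meet in $\hyp$ or at infinity.

A complex line is a totally geodesic plane of curvature $-1$. A disc of radius $r$ in it has area $4\pi(\cosh^2\frac r2-1)$, and a complex geodesic surface of finite area has area $2\pi|\chi|$, with $|\chi|\ge1$. The normal exponential map of a complex line is a diffeomorphism onto $\hyp$. Consequently, if distinct lifts of $S$ are at least $2w$ apart, then the normal exponential map of $S$ embeds the vectors of length less than $w$ in $X$. In other words, $S$ has a {\it tubular neighborhood of width $w$}.

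\subsection{Normalizations}\label{sec:normal}
Fix a complex line $L$, a point $o\in L$ and a number $d>0$, and put
\[
c=\cosh\tfrac d2,\qquad s=\sinh\tfrac d2,\qquad x=\tanh\tfrac d2 .
\]
Choose coordinates in which $\nn=(1,0,0)$ is polar to $L$ and $(0,0,1)$ represents $o$. By \eqref{eq:lines}, a complex line $M$ at distance $d$ from $L$ has a unique unit polar vector with first coordinate $c$. We write it as
\begin{equation}\label{eq:normal}
\mm=(c,\,sb,\,sa),\qquad\text{where } |a|^2=1+|b|^2 .
\end{equation}

\begin{defn}
The {\it foot} of $M$ is the point $p\in L$ represented by $(0,b,a)$. The {\it direction} of $M$ at $o$ is $\arg\overline a\in\mathbb R/2\pi\mathbb Z$.
\end{defn}

The foot is the projective class of $\mm-\langle\mm,\nn\rangle\nn$, so it does not depend on $o$ or on the coordinates. In particular, if $\gamma\in{\rm PU}(2,1)$ preserves $L$, then $\gamma M$ has foot $\gamma p$. By \eqref{eq:points},
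\begin{equation}\label{eq:foot}
|a|=\cosh\frac{\rho(o,p)}{2}.
\end{equation}
To explain the names, $p$ is the endpoint on $L$ of the common perpendicular of $L$ and $M$. When $x|a|<1$, the line $M$ crosses the disc normal to $L$ at $o$ in the point $(x\overline a,0)$ of the ball model.

\section{The direction lemma and a counting argument}\label{sec:direction}

We keep the notation of subsection \ref{sec:normal}. Assume $x^2<\frac12$, and define $r>0$ by
\begin{equation}\label{eq:r}
\cosh^2\frac r2=\frac{1}{2x^2}.
\end{equation}

\begin{lem}[The direction lemma]\label{lem:direction}
Let $M$ and $M'$ be complex lines at distance $d$ from $L$ whose feet are within distance $r$ of $o$. If their directions at $o$ differ by $\alpha\in[0,\pi]$, then
\[
\rho(M,M')\le 2c\,\alpha .
\]
\end{lem}

\begin{proof}
Write $\mm$ and $\mm'$ as in \eqref{eq:normal}. Then $x^2a\overline{a'}=te^{\pm i\alpha}$, where $t=x^2|a||a'|\le\frac12$ by \eqref{eq:foot} and \eqref{eq:r}, and
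\[
\langle\mm,\mm'\rangle=c^2\bigl(1-te^{\pm i\alpha}\bigr)+s^2b\overline{b'} .
\]
For the first term we use $t\le 1-t$ to get
\[
|1-te^{\pm i\alpha}|^2=(1-t)^2+2t(1-\cos\alpha)\le(1-t)^2+(1-t)\alpha^2\le\bigl(1-t+\tfrac12\alpha^2\bigr)^2 .
\]
For the second, the Cauchy--Schwarz inequality gives $1+|b||b'|\le|a||a'|$, that is, $s^2|b||b'|\le c^2t-s^2$. When we add the two bounds, $t$ cancels:
\[
|\langle\mm,\mm'\rangle|\le c^2\bigl(1-t+\tfrac12\alpha^2\bigr)+c^2t-s^2=1+\tfrac12c^2\alpha^2\le\cosh(c\alpha).
\]
The lemma now follows from \eqref{eq:lines}.
\end{proof}

\begin{prop}\label{prop:squaring}
Suppose that $L/\Gamma_L$ has finite area and Euler characteristic $\chi$. Let $M$ be a complex line whose distance $d$ from $L$ satisfies $0<d\le 1/\bigl(4\sqrt{|\chi|}\bigr)$. Then there are two distinct $\Gamma_L$-translates $M',M''$ of $M$ with
\[
\rho(M',M'')\le\tfrac72\,|\chi|\,d^2 .
\]
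\end{prop}

\begin{proof}
We have $x\le\frac d2\le\frac18$, so \eqref{eq:r} defines $r$. Let $p$ be the foot of $M$, and let $D\subset L$ be the disc of radius $r$ about $p$. Then
\[
{\rm Area}(D)=4\pi\left(\frac{1}{2x^2}-1\right)\ge4\pi\left(\frac{2}{d^2}-1\right)\ge\frac{31\pi}{4d^2}.
\]
The map $D\to L/\Gamma_L$ is a local isometry to a surface of area $2\pi|\chi|$, so the average size of its fibers is ${\rm Area}(D)/(2\pi|\chi|)$. Some fiber therefore consists of $N$ points $\gamma_1^{-1}o,\dots,\gamma_N^{-1}o$, where $o\in L$, the $\gamma_i\in\Gamma_L$ are distinct, and
\[
N\ge\frac{31}{8|\chi|d^2}>2 .
\]

The lines $\gamma_iM$ are all at distance $d$ from $L$, and their feet $\gamma_ip$ are within $r$ of $o$. Since $\Gamma$ acts freely, these feet are distinct, and hence so are the lines. Two of the $N$ lines have directions at $o$ that differ by at most $2\pi/N$. By Lemma \ref{lem:direction}, the distance between these two is at most
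\[
\frac{4\pi c}{N}\le\frac{32\pi}{31}\cosh\bigl(\tfrac18\bigr)\,|\chi|\,d^2<\tfrac72\,|\chi|\,d^2 . \qedhere
\]
\end{proof}

\section{The Tubular Neighborhood Theorem}\label{sec:tube}

For $S\hookrightarrow X$, let $\delta(S)$ be the infimum of the distances between distinct lifts of $S$, with $\delta(S)=\infty$ if there is only one lift. We need the qualitative fact that $\delta(S)>0$. For closed $S$ this is a matter of compactness. In \cite{BK} it is implicit in the choice of a shortest orthogeodesic, and we include a proof in order to cover surfaces with cusps.

For this we recall the Margulis lemma \cite{BGS}: there is $\mu>0$ such that any two elements of $\Gamma$ that move a common point by less than $\mu$ generate a virtually nilpotent group. If both elements are parabolic, they have the same fixed point at infinity, since otherwise high powers of them would generate a free group of rank two.

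\begin{lem}\label{lem:positive}
If $S\hookrightarrow X$, then $\delta(S)>0$.
\end{lem}

\begin{proof}
Otherwise there are lifts $L_n\ne M_n$ and points $p_n\in L_n$, $q_n\in M_n$ with $\rho(p_n,q_n)\to0$. The injectivity radius of $X$ is positive and $1$-Lipschitz, and it tends to zero along the cusps of $S$. So, after passing to a subsequence, the images of $p_n$ and $q_n$ in $S$ either both stay in a compact set or both leave every compact set.

In the first case we may translate by $\Gamma$ so that $L_n=L$, $M_n=\gamma_nL$, $p_n\in K$ and $q_n\in\gamma_nK$, for a fixed lift $L$ and a compact set $K\subset L$. By proper discontinuity, $\gamma_n$ is constant along a subsequence. This gives two distinct lifts at distance zero, a contradiction.

In the second case there are parabolic elements $g_n\in\Gamma_{L_n}$ and $h_n\in\Gamma_{M_n}$ with $\rho(p_n,g_np_n)\to0$ and $\rho(q_n,h_nq_n)\to0$. For large $n$ both move $p_n$ by less than $\mu$, so they have the same fixed point. Then $L_n$ and $M_n$ meet at infinity, again a contradiction.
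\end{proof}

\begin{thm}[Tubular neighborhood]\label{thm:tube}
If $S\hookrightarrow X$ has Euler characteristic $\chi$, then $\delta(S)\ge\frac{1}{4|\chi|}$. Hence $S$ has a tubular neighborhood of width $\frac{1}{8|\chi|}$.
\end{thm}

\begin{proof}
Suppose that $\delta=\delta(S)<\frac{1}{4|\chi|}$. Since $\delta>0$, there are distinct lifts $L$ and $M$ whose distance $d$ is less than both $\frac87\delta$ and $\frac{1}{4|\chi|}$. As $|\chi|\ge1$, Proposition \ref{prop:squaring} applies. It produces two distinct lifts whose distance is at most
\[
\tfrac72\,|\chi|\,d^2<\tfrac78\,d<\delta,
\]
contrary to the definition of $\delta$.
\end{proof}

\section{Disjoint embedded surfaces}\label{sec:two}

\begin{thm}\label{thm:two}
Let $S_1,S_2\hookrightarrow X$ be disjoint and not asymptotic, with Euler characteristics $\chi_1,\chi_2$. Then the distance between them is at least $1/\bigl(4\sqrt{|\chi_1\chi_2|}\bigr)$, and they have disjoint tubular neighborhoods of width
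\[
w=\frac{1}{8\max\{|\chi_1|,|\chi_2|\}} .
\]
\end{thm}

\begin{proof}
Let $L$ be a lift of $S_1$ and $M$ a lift of $S_2$, so that $d=\rho(L,M)>0$. Suppose that $d<1/\bigl(4\sqrt{|\chi_1\chi_2|}\bigr)$. Proposition \ref{prop:squaring} then produces two distinct lifts of $S_2$ whose distance is at most
\[
\tfrac72\,|\chi_1|\,d^2<\frac{7}{32|\chi_2|}<\frac{1}{4|\chi_2|},
\]
contrary to Theorem \ref{thm:tube}. This proves the distance bound, which is at least $2w$. The open $w$-neighborhoods of $S_1$ and $S_2$ are therefore disjoint, and each is tubular by Theorem \ref{thm:tube}.
\end{proof}

\begin{rem}
According to \cite[Corollary E]{BK}, the best width valid for all surfaces of Euler characteristic $\chi$ has order between $|\chi|^{-1}$ and $|\chi|^{-1/2}$. Basmajian and Kim ask for the true order. Theorem A improves the constant in the lower bound but not the exponent, so it does not settle their question.
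\end{rem}

\begin{thebibliography}{99}

\bibitem{BGS} W. Ballmann, M. Gromov and V. Schroeder,
\emph{Manifolds of nonpositive curvature.}
Progress in Mathematics 61, Birkh\"auser, Boston, 1985.

\bibitem{Bas} A. Basmajian,
\emph{Tubular neighborhoods of totally geodesic hypersurfaces in hyperbolic manifolds.}
Invent. Math. 117 (1994), no. 2, 207--225.

\bibitem{BBHM} A. Basmajian, J. Brisson, A. Hassannezhad and A. M\'etras,
\emph{Tubes and Steklov eigenvalues in negatively curved manifolds.}
arXiv:2312.12180.

\bibitem{BK} A. Basmajian and Y. Kim,
\emph{Tubes in complex hyperbolic manifolds.}
arXiv:2402.01014.

\bibitem{Bli} H. F. Blichfeldt,
\emph{A new principle in the geometry of numbers, with some applications.}
Trans. Amer. Math. Soc. 15 (1914), 227--235.

\bibitem{Buser} P. Buser,
\emph{Geometry and spectra of compact Riemann surfaces.}
Progress in Mathematics 106, Birkh\"auser, Boston, 1992.

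\bibitem{Gol} W. M. Goldman,
\emph{Complex hyperbolic geometry.}
Oxford Mathematical Monographs, Oxford University Press, New York, 1999.

\bibitem{Jor} T. J{\o}rgensen,
\emph{On discrete groups of M\"obius transformations.}
Amer. J. Math. 98 (1976), 739--749.

\bibitem{Keen} L. Keen,
\emph{Collars on Riemann surfaces.}
Discontinuous groups and Riemann surfaces, Ann. of Math. Studies 79, Princeton Univ. Press, 1974, 263--268.

\bibitem{MP} S. Markham and J. R. Parker,
\emph{Collars in complex and quaternionic hyperbolic manifolds.}
Geom. Dedicata 97 (2003), 199--213.

\bibitem{Mey} R. Meyerhoff,
\emph{A lower bound for the volume of hyperbolic $3$-manifolds.}
Canad. J. Math. 39 (1987), 1038--1056.

\end{thebibliography}

\end{document}
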